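# Horseshoes and strange attractors in the slowly forced stiction oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristiansen proved that a regularized stiction oscillator with slow forcing has a horseshoe, under global hypotheses on its canard. We remove these hypotheses. We then prove that the canard tangency which creates the horseshoe is unique, quadratic and generically unfolded. It is present for every friction law if and only if $\mu_d\ge\sqrt3/2-\pi/6$. When the tangency is dissipative, the return map rescales to the quadratic family. This gives strange attractors with SRB measures for a positive-measure set of forcing frequencies, and infinitely many sinks for other frequencies. An explicit criterion shows that these conclusions hold for Kristiansen's example.

## 1. Introduction and results

We study
$$\dot x=y,\qquad \dot y=-x-\sin\theta-F(y/\varepsilon),\qquad \dot\theta=\varepsilon\xi,\qquad 0<\varepsilon\ll1, \tag{1}$$
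under the following standing hypothesis.

**(H)** $F$ is smooth and odd, with $F'>0$ on $(-\delta,\delta)$, $F'<0$ on $(\delta,\infty)$, $F(\delta)=\mu_s$ and $F''(\delta)<0$. As $v\to\infty$, $F(v)\to\mu_d$ and $v^jF^{(j)}(v)\to0$ for all $j\ge1$. Finally, $0<\mu_d<1<\mu_s$.

This is the setting (A1)–(A4) and the parameter range of Kristiansen [K], with $F=\mu_d\phi$.

### Previous results

Bossolini, Brøns and Kristiansen [BBK] found canard cycles in this model. The strongest result on chaos in (1) known to me is [K, Theorem 4.1]. It gives a horseshoe for fixed $\xi\in(\xi_t,\xi_{pd})$ and small $\varepsilon$, under three further hypotheses:

- (A5), which postulates the values $\xi_{pd}$ and $\xi_t$, with a tangency at $\xi_t$;
- transversality of two intersections of the canard with its image under the slip;
- (A6), a sign condition on a divergence integral. A remark in [K] treats the opposite sign by time reversal.

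In [K, §2.2], (A5) is asserted for $\mu_s>2$, checked numerically in examples, and conjectured for all $\mu_d<1<\mu_s$. Whether the two branches of canard cycles join near $\xi_t$ is left open.

For van der Pol type equations, horseshoes were obtained by Levi [L] and Haiduc [Ha]. Chaotic canards are treated topologically in [PPZ]. Guckenheimer, Wechselberger and Young [GWY] obtained strange attractors for relaxation oscillators from a tangency involving regular jumps. Those orbits do not follow canards. I know of no earlier proof of a chaotic attractor in (1).

### Notation

Put $w=x+\sin\theta$, $v=-y/\varepsilon$, $s=1/\xi$ and $\eta=\varepsilon^2\xi$. With $'=d/d\theta$, system (1) becomes
$$w'=\cos\theta-sv,\qquad \eta v'=w-F(v). \tag{2}$$
It has the symmetry $\mathbb S(w,v,\theta)=(-w,-v,\theta+\pi)$. The half-period map
$$R:(w,v)(0)\longmapsto-(w,v)(\pi)$$
is a diffeomorphism of $\mathbb R^2$, and $R^2$ is the stroboscopic map.

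For $0\le s<1/\delta$ let $\sigma=\arccos(s\delta)$. The desingularized reduced field $(\dot\theta,\dot v)=(F'(v),\cos\theta-sv)$ has a saddle at $(\sigma,\delta)$ with trace $-s$. Its stable eigenvalue $-b$ therefore satisfies $b>s$.

The local stable manifold is a graph $v=V(\theta,s)$, smooth in both variables. Continue it maximally as a solution of $F'(V)V'=\cos\theta-sV$, with $|V|<\delta$ for $\theta<\sigma$ and $V>\delta$ for $\theta>\sigma$. This is the singular canard $\gamma_-$ of [K]. Set $W=F(V)$ and $f_0=F'(V)$. Then
$$(\theta-\sigma)f_0(\theta)<0\quad(\theta\ne\sigma),\qquad f_0'(\sigma)=-b<-s. \tag{3}$$

Let $\Omega$ be the set of $(t,s)$ with $\sigma\le t\le\pi$ for which $V$ is defined on $[t-\pi,t]$. On $\Omega$ define
$$D(t,s)=W(t)-W(t-\pi)-2\mu_d=2\sin t-2\mu_d-s\int_{t-\pi}^tV, \tag{4}$$
$$I_a(t,s)=\int_{t-\pi}^{\sigma}f_0,\qquad I_r(t,s)=-\int_\sigma^tf_0 .$$
A slip sends $w$ to $2\mu_d-w$. So $D(t,s)=0$ means that an orbit which slips off the canard at phase $t$ lands on the symmetric canard. These are the intersections of $\gamma_+$ with $G_-(\tilde\gamma_-)$ studied in [K].

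### New results

**Theorem A (the canard geometry).** There are numbers $\delta\le\xi_t<\xi_{pd}<\infty$ with the following properties.

1. $\xi_{pd}$ is the only $\xi>\delta$ with $D(\sigma,s)=0$.
2. For $\xi_t<\xi<\xi_{pd}$, $D(\cdot,s)$ has exactly two zeros. They are simple and lie in $(\sigma,\pi)$. For $\delta<\xi<\xi_t$ it has none.
3. If $\xi_t>\delta$, then at $\xi=\xi_t$ there is exactly one zero $t_*$. It lies in $(\sigma,\pi/2)$, and there $D_t=0$, $D_{tt}<0$ and $D_s<0$.
4. Let $\mu_*=\sqrt3/2-\pi/6=0.3424\ldots$ If $\mu_d\ge\mu_*$, then $\xi_t>\delta$. For every $\mu_d<\mu_*$, $\mu_s>1$ and $\delta>0$, some $F$ satisfying (A1)–(A4) has $\xi_t=\delta$.

Thus parts (b) and (c) of (A5) hold for every friction law when $\mu_d\ge\mu_*$. Below this constant the two intersections need not merge, even if $\mu_s>2$. Part (a) of (A5), an auxiliary monotonicity property, is neither used nor claimed here.

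A *horseshoe* means a compact uniformly hyperbolic invariant set on which $R$ is conjugate to the full two-sided shift on two symbols.

**Theorem B (horseshoes under (H) alone).**

1. For every compact $\mathcal K\subset(\xi_t,\xi_{pd})$ and all small $\varepsilon$, $R$ has a horseshoe for every $\xi\in\mathcal K$.
2. Suppose $\xi_t>\delta$. There are $c>0$ and $\xi_\varepsilon\to\xi_t$ such that, for each $\xi_1<\xi_{pd}$ and all small $\varepsilon$, $R$ has a horseshoe for every $\xi\in[\xi_\varepsilon+e^{-c/\varepsilon^2},\xi_1]$. Near $\xi_t$, its two fixed points lie on one smooth curve of fixed points with a single, quadratic, fold.

**Theorem C (strange attractors).** Suppose $\xi_t>\delta$ and $I_a>I_r$ at $(t_*,1/\xi_t)$. There are local coordinates $(X,Y)$ and a reparametrization
$$1/\xi=1/\xi_\varepsilon+\omega_\varepsilon a,\qquad \omega_\varepsilon=\exp\Big(-\frac{2I_r+o(1)}{\xi_t\varepsilon^2}\Big),$$
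in which $R$ converges to $(X,Y)\mapsto(Y,Y^2+a)$ as $\varepsilon\to0$. The convergence is $C^\infty$ on compact sets of $(X,Y,a)$. For every sufficiently small $\varepsilon$:

1. The fold is a nondegenerate saddle-node bifurcation near $a=1/4$. The resulting sink doubles its period near $a=-3/4$.
2. For a set of $\xi$ of positive Lebesgue measure, $R$ has an ergodic SRB measure with a positive Lyapunov exponent and a basin of positive area. Every orbit in its support slips once per half-period.
3. For a residual set of $\xi$ in some interval, $R$ has infinitely many periodic sinks.

If $I_a<I_r$, the same holds for $R^{-1}$, with $I_a$ in place of $I_r$.

The case $I_a=I_r$ is covered by Theorem B but not by Theorem C.

**Corollary D.** The hypotheses $\xi_t>\delta$ and $I_a>I_r$ hold whenever
$$\mu_d\ge\mu_*\qquad\text{and}\qquad \tfrac\pi2\,\delta\,\sup(-F')\le\min(\mu_s,2\mu_d)^2. \tag{5}$$
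This includes the example of [K] with $\delta=0.6$, $\mu_s=1.1$, $\mu_d=0.4$.

The proofs use several classical ideas: boundary functions [VBK], cross coordinates [Sh], the anti-integrable limit [AA], and rescaling near a tangency [PT]. The passage through the folded saddle is handled by a maximum principle, which holds because $b>s$.

## 2. The canard geometry

In this section $0<s<1/\delta$ unless stated otherwise, and $\theta\in[\sigma-\pi,\pi]$. Write
$$r=sV,\qquad q=W'=\cos\theta-r,\qquad p=\partial_sW.$$
Let $\varrho(u)=sF^{-1}(u)$, using the branch with values in $[-\delta,\delta]$. It is odd and increasing, and $r=\varrho(W)$ to the left of $\sigma$.

To the right of $\sigma$ we have $r>\cos\sigma$. Hence $q<0$ and $V'>0$, and the canard can end only by $W\to\mu_d$.

To the left of $\sigma$ we have $|r|<\cos\sigma$, and $q>0$ near $\sigma$. Any zero of $q$ on this side lies in $(\sigma-\pi,-\sigma)$ and has $q'=-\sin\theta>0$. So there is at most one such zero. Call it $\theta_1$, and put $m(s)=W(\theta_1)$. Then $m'(s)=p(\theta_1)$.

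On each side of $\sigma$ let $E>0$ solve $E'=sE/f_0$. It is increasing on the left, and $E\asymp|\theta-\sigma|^{-s/b}$ near $\sigma$. Differentiating $W'=\cos\theta-sV$ gives $(qE)'=-E\sin\theta$ and $(pE)'=-VE$. Both $p$ and $q$ are smooth and vanish at $\sigma$, and $s/b<1$. Therefore
$$(qE)(\theta)=\int_\theta^\sigma E\sin,\qquad (pE)(\theta)=\int_\theta^\sigma VE. \tag{6}$$

The main difficulty is that $V$ can change sign in the second integral.

**Lemma 1.** If $\theta_1$ exists, then $p(\theta_1)>0$.

*Proof.* This is clear from (6) if $m\ge0$. Suppose $m=-u_1$ with $0<u_1<\mu_s$. For $0<u\le u_1$ define $t_\pm(u)$ by
$$W(\pm t_\pm)=\pm u,\qquad \pm t_\pm\in[\theta_1,\sigma).$$
Let $q_\pm$ and $E_\pm$ be the values of $q$ and $E$ at $\pm t_\pm$. Then $q_\pm=\cos t_\pm\mp\varrho(u)$, $dt_\pm/du=1/q_\pm$ and $E_+\ge E_-$.

Call $u$ *good* if $q_+\ge q_-$. Since $q_-(u_1)=0<q_+(u_1)$, every other $u$ is followed by a first good value $u'<u_1$.

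We first show that
$$t_--t_+\ge2\arcsin\varrho(u). \tag{7}$$
For good $u$,
$$2\sin\frac{t_-+t_+}2\,\sin\frac{t_--t_+}2=\cos t_+-\cos t_-\ge2\varrho(u).$$
Since $0<t_-+t_+<\pi$ and $(t_--t_+)/2\in(-\pi/2,\pi)$, this gives (7). For other $u$, the function $t_--t_+$ decreases on $[u,u']$ while $\varrho$ increases, so (7) again follows. In particular $t_->|t_+|$.

Next put
$$M_+(u)=\int_{t_+}^\sigma E,\qquad M_-(u)=\int_{\theta_1}^{-t_-}E.$$
We claim that $M_+\ge M_-$. Let $S(t)=\sin\min(t,\sigma)$, which is nondecreasing on $[-\pi/2,\infty)$. Note that $t_+>-\pi/2$, since $\cos t_+>0$.

For $\theta\in[t_+,\sigma)$ put $\tau=E_+^{-1}\int_{t_+}^\theta E\ge\theta-t_+$. Then $\sin\theta\le S(t_++\tau)\le S(t_-+\tau)$, so (6) gives
$$q_+\le\int_0^{M_+/E_+}S(t_-+\tau)\,d\tau.$$

For $t\in[t_-,-\theta_1]\subset(0,\pi-\sigma)$ put $\tau=E_-^{-1}\int_{-t}^{-t_-}E\le t-t_-$. Then $\sin t\ge S(t)\ge S(t_-+\tau)$. Since $q_-E_-=\int_{t_-}^{-\theta_1}E(-t)\sin t\,dt$,
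$$q_-\ge\int_0^{M_-/E_-}S(t_-+\tau)\,d\tau.$$

The common integrand is positive. For good $u$ we get $M_+/E_+\ge M_-/E_-$, and hence $M_+\ge M_-$. For other $u$ we have $(M_+-M_-)'=E_-/q_--E_+/q_+<0$ on $[u,u')$. This proves the claim.

Finally, for $u_1<u<\mu_s$ define $M_+$ by the same formula and set $M_-=0$. By Fubini's theorem and the oddness of $\varrho$,
$$s\int_{\theta_1}^\sigma VE=\int_0^{\mu_s}(M_+-M_-)\,d\varrho(u)>0.\qquad\square$$

**Lemma 2.** The point $\theta_1$ exists for all $s\in(0,1/\delta)$. The function $m$ is increasing, and $m\ge\mu_s-2$.

*Proof.* At $s=0$ we have $W=\mu_s-1+\sin\theta$, with a nondegenerate minimum $\mu_s-2>-\mu_s$. Existence of $\theta_1$ is an open condition, and by Lemma 1, $m$ increases as long as $\theta_1$ exists.

Suppose existence first fails at some $s<1/\delta$. Then $q>0$ on the whole left part of that canard. The canard cannot reach $\sigma-\pi$, where $q=-\cos\sigma-r<0$. So, going backwards, $W$ decreases to $-\mu_s<\mu_s-2$. By continuous dependence this contradicts $m\ge\mu_s-2$ for slightly smaller $s$. $\square$

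Consequently the left part can end only by $W\to\mu_s$, to the left of $\theta_1$.

**Lemma 3.** Wherever $D(\sigma(s),s)$ is defined, $\frac d{ds}D(\sigma(s),s)<0$ and $D_t(\sigma,s)>0$. At every point of $\Omega$ with $D_t=0$ we have $\sigma<t<\pi/2$, $D_{tt}<0$ and $D_s<0$.

*Proof.* First, $D_t(\sigma,s)=-q(\sigma-\pi)>0$. In general,
$$D_t=q(t)-q(t-\pi)=2\cos t-s\big(V(t)-V(t-\pi)\big).$$
If this vanishes, then $\cos t>0$ and $q(t-\pi)=q(t)<0$. Thus $t-\pi<\theta_1$ and $V'(t-\pi)<0$, so
$$D_{tt}=-2\sin t-sV'(t)+sV'(t-\pi)<0.$$

Now take any $(t,s)\in\Omega$ with $t<\pi/2$ and $t-\pi<\theta_1$. Put $c=\delta/\sin t$ and $N=p-cq$. By (6), $NE=\int_\theta^\sigma(V-c\sin)E$. The integrand is positive on $(\sigma,t]$, so $N(t)\le0$.

The integrand is also nonnegative on $[t-\pi,\theta_1]$. This is immediate if $m\ge0$. If $m<0$, then $\theta_1<-\pi/2$, so $-c\sin\theta\ge\delta$ on that interval. Since $N(\theta_1)=p(\theta_1)>0$, we get $N(t-\pi)>0$. Hence
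$$D_s-cD_t=N(t)-N(t-\pi)<0.$$
At a critical point this says $D_s<0$. At $t=\sigma$ it gives the first assertion, because $\sigma'(s)=-\delta/\sin\sigma$. $\square$

We need a compactness observation. If $D(t,s)\ge0$, then
$$\mu_s-2\le W\le\mu_s-2\mu_d\ \text{ on }[t-\pi,\theta_1],\qquad W\ge2\mu_d+m(s)\ \text{ on }[\sigma,t]. \tag{8}$$
The first interval may be empty. Consider a limit, with $s<1/\delta$, of points where $D\ge0$. By (8) and continuous dependence, the limiting canard extends to $t-\pi$. It also extends to $t$ if $t=\sigma$ or if $m(s)>-\mu_d$.

**Lemma 4.** The set $\{s:(\sigma,s)\in\Omega,\ D(\sigma,s)\ge0\}$ is an interval $[0,s_{pd}]$ with $0<s_{pd}<1/\delta$. Equality $D(\sigma,s)=0$ holds exactly at $s_{pd}$. Moreover $m(s_{pd})>-\mu_d$.

*Proof.* At $s=0$ we have $D(\sigma,0)=2-2\mu_d>0$. The set is relatively closed by (8). By Lemma 3 it contains a left neighbourhood of each of its positive points.

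Going backwards from $\sigma$, as long as $W\ge0$ we have
$$W(\theta)\ge\mu_s-\sin\sigma+\sin\theta. \tag{9}$$
For $s$ near $1/\delta$ we have $\sin\sigma<\min(\mu_s-1,\mu_d)$. Then $V>0$ throughout, and (4) gives $D(\sigma,s)<0$ wherever it is defined. This proves the first two assertions.

Now let $s=s_{pd}$, so that $W(\sigma-\pi)=\mu_s-2\mu_d$. Suppose $u_1=-m\ge\mu_d$. The total variation of $W$ on $[\sigma-\pi,\sigma]$ is then
$$\mathcal V=2\mu_s-2\mu_d+2u_1>2.$$
We obtain a contradiction by proving $\mathcal V\le2$.

Let $\chi=\operatorname{sign}(\theta-\theta_1)$ and $K_\pm(u)=\int_{\{\pm W>u\}}\chi$, with all integrals taken within $[\sigma-\pi,\sigma]$. Then
$$\mathcal V=\int\chi q=-2\sin\theta_1-\int_0^{\mu_s}(K_+-K_-)\,d\varrho(u). \tag{10}$$
With $\varrho_1=\varrho(u_1)$ we have $\theta_1=-\pi/2-\arcsin\varrho_1$.

*Claim 1: $K_+\ge0$.* Let $\Delta(\tau)=W(\sigma-\tau)-W(\sigma-\pi+\tau)$ for $0\le\tau\le\theta_1-\sigma+\pi<\pi/2$. Its derivative
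$$\Delta'(\tau)=-2\sin\sigma\sin\tau+r(\sigma-\tau)+r(\sigma-\pi+\tau)$$
is a sum of decreasing functions. So $\Delta$ is concave. It is nonnegative at both endpoints, hence everywhere. The reflection $\sigma-\pi+\tau\mapsto\sigma-\tau$ therefore maps the part of $\{W>u\}$ left of $\theta_1$ into the part right of $\theta_1$. This proves Claim 1.

For $u\ge u_1$ we have $K_-=0$. For $u<u_1$, the set $\{W<-u\}$ is an interval with endpoints $-t_0<-t_-$, in the notation of Lemma 1. Thus $K_-=-2\theta_1-t_0-t_-$.

*Claim 2: for $u<u_1$, $K_++t_0+t_-\ge\pi+2\arcsin\varrho(u)$.* If $t_0=\pi-\sigma$, then $K_+=\sigma-t_+$, and this is (7). Otherwise $W(-t_0)=W(-t_-)$. Write $[t_-,t_0]=[\bar t-h,\bar t+h]$. Then
$$0=\int_{-t_0}^{-t_-}(\cos\theta-r)\,d\theta\ge2\cos\bar t\,\sin h+2h\varrho(u).$$
So $\cos\bar t\le-\varrho(u)$, that is, $t_0+t_-\ge\pi+2\arcsin\varrho(u)$. Together with Claim 1 this proves Claim 2.

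Hence $K_+-K_-\ge2\arcsin\varrho(u)-2\arcsin\varrho_1$ for $u<u_1$. By (10),
$$\mathcal V\le2\sqrt{1-\varrho_1^2}+2\int_0^{\varrho_1}(\arcsin\varrho_1-\arcsin z)\,dz=2.\qquad\square$$

### Proof of Theorem A

Put $\xi_{pd}=1/s_{pd}$. Part 1 is contained in Lemma 4.

**Parts 2 and 3.** For $s\ge s_{pd}$ we have $m(s)>-\mu_d$. By (8), the set $\{(t,s)\in\Omega:s\ge s_{pd},\ D\ge0\}$ is therefore closed in $\{s<1/\delta\}$.

This set has no point with $t=\pi$: by (9), $V>0$ for $\theta\ge0$, so (4) gives $D(\pi,s)<0$. Its only point with $t=\sigma$ is at $s_{pd}$, where $D_t>0$.

The domain of $D(\cdot,s)$ is an interval, and by Lemma 3 every critical point is a nondegenerate maximum. So whenever $D(\cdot,s)\ge0$ somewhere, there is a unique critical point, and it is the global maximum. The maximum value is smooth in $s$, with derivative $D_s<0$. It is positive at $s_{pd}$.

Either this value reaches zero at some $s_t<1/\delta$, or it stays positive and we put $s_t=1/\delta$. In the first case $D<0$ for all $s>s_t$. Indeed, a nonnegative maximum at such an $s$ would continue backwards, by closedness and monotonicity, to a positive maximum at $s_t$. Parts 2 and 3 follow with $\xi_t=1/s_t$.

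**Part 4, sufficiency.** Suppose $s_t=1/\delta$, and let $s\to1/\delta$, so that $\sigma\to0$. At the maximum point $t<\pi/2$, (4) and (9) give
$$0<D\le2\sin t-s\delta(t-\sigma)-2\mu_d-\tfrac\pi2\,\varrho(\mu_s-1-\sin\sigma).$$
The quantity subtracted last has a positive limit, and $\max_{t\ge0}(2\sin t-t)=2\mu_*$. Hence $\mu_d<\mu_*$.

**Part 4, sharpness.** Let $\mu_d<\mu_*$ and let $\nu>0$ be small. Choose $F$ satisfying (H), equal to $\mu_d(1+v^{-2})$ for large $v$, with
$$F(v)=\mu_s-\nu(1-v/\delta)^2\ \text{ on }[\nu\delta,\delta],\qquad F((1+\nu)\delta)\le\tfrac12.$$
Let $\rho=s\delta\in[\frac12,1)$, so that $\sigma\le\pi/3$. While $V\ge\nu\delta$, the function $z(\tau)=1-V(\sigma-\tau)/\delta$ satisfies
$$2\nu zz'=\cos(\sigma-\tau)-\rho+\rho z\ge\rho(z-\tau^2/2).$$
Initially $z>\tau^2$, since $z'(0)>0$. While this holds, $z'\ge1/(8\nu)$, which preserves it. So, going backwards, $V$ reaches $\nu\delta$ within time $8\nu$.

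After that, as long as $V\le\nu\delta$ and $\theta\ge-2\pi/3$, we have $\int_\theta^\sigma r\le12\nu$, and so $W\le\mu_s+\sin\theta+12\nu$. A return to $V=\nu\delta$ could occur only left of $\theta_1$. But $\theta_1<-\pi/3$, because $\cos\theta_1\le\nu$, and the bound on $W$ excludes a return on $[-2\pi/3,-\pi/3]$. Hence $\int_{-2\pi/3}^\sigma r\le12\nu$.

On $[\sigma,\pi/3]$, as long as $V\le(1+\nu)\delta$,
$$W\ge\mu_s-\int_0^{\pi/3}(1+\nu-\cos\theta)\,d\theta>\tfrac12.$$
So $V<(1+\nu)\delta$ on that whole interval. By (4),
$$D(\pi/3,s)\ge2(\mu_*-\mu_d)-14\nu>0$$
for all these $s$. Thus $s_t=1/\delta$. $\square$

## 3. Passage along the canard

Fix $s_0\in(s_{pd},s_t]$ with $s_0<1/\delta$. Choose a compact interval $\hat U\subset(\sigma,\pi)$ containing the zeros of $D(\cdot,s_0)$ in its interior. Choose a compact interval $J$ around $s_0$ such that $\hat U\times J$ lies in the interior of $\Omega$. For small $d>0$ define the sections
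$$\Sigma_{\rm in}=\{v=V(\theta)-d,\ \theta\in\hat U-\pi\},\qquad \Sigma_{\rm out}=\{v=V(\theta)+d,\ \theta\in\hat U\}.$$
All limits below are taken as $\varepsilon\to0$, and $C^\infty$ convergence includes derivatives in $s$.

**Proposition 5.** Fix $d$ sufficiently small. For small $\varepsilon$ and all $(\alpha,\beta,s)\in(\hat U-\pi)\times\hat U\times J$, there is an orbit of (2) from $\Sigma_{\rm in}$ at phase $\alpha$ to $\Sigma_{\rm out}$ at phase $\beta$, depending smoothly on $(\alpha,\beta,s)$. Its boundary values $A=w(\alpha)$ and $B=w(\beta)$ satisfy
$$A\to W(\alpha),\qquad B\to W(\beta)\qquad\text{in }C^\infty, \tag{11}$$
$$\eta\log|A_\beta|\to-I_r(\beta,s),\qquad \eta\log|B_\alpha|\to-I_a(\alpha+\pi,s)\qquad\text{uniformly}. \tag{12}$$

*Proof.* We solve the boundary value problem
$$\eta v''+(F(v))'+sv=\cos\theta,\qquad v(\alpha)=V(\alpha)-d,\quad v(\beta)=V(\beta)+d, \tag{13}$$
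and set $w=\eta v'+F(v)$.

**Step 1: approximate solutions.** The outer expansion $v^{\rm out}=V+\sum_{j=1}^K\eta^jV_j$ requires
$$(f_0V_j)'+sV_j=g_j,$$
where $g_j$ is smooth and determined by the earlier terms. By (3), division by a smooth nonzero function and a smooth integrating factor reduce this equation to
$$(\theta-\sigma)z'+\kappa_0z=g,\qquad \kappa_0=1-s/b>0.$$
It has the solution
$$z(\theta)=\int_0^1\tau^{\kappa_0-1}g\big(\sigma+\tau(\theta-\sigma)\big)\,d\tau,$$
which is smooth in $(\theta,s)$, including at $\theta=\sigma$.

At the left endpoint add the layer $\sum_{j=0}^K\eta^jX_j(\tau)$, where $\tau=(\theta-\alpha)/\eta$. The leading term solves
$$\dot X_0=F(V(\alpha))-F(V(\alpha)+X_0),\qquad X_0(0)=-d.$$
It decays exponentially because $f_0(\alpha)>0$. The higher terms solve
$$\frac d{d\tau}\big(\dot X_j+F'(V(\alpha)+X_0)X_j\big)=h_j,\qquad X_j(0)=-V_j(\alpha),$$
where $h_j$ is determined by the earlier terms and decays exponentially. Integrating once from $\tau=\infty$ and then solving the first-order equation gives exponentially decaying $X_j$. Their parameter derivatives also decay exponentially.

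Do the same at $\beta$, with $\tau=(\theta-\beta)/\eta\le0$ and $X_0(0)=d$. Here decay follows from $f_0(\beta)<0$. Multiply the layers by a cutoff $\chi$ that equals one near the endpoints and is supported in fixed small neighbourhoods of them.

The sum $v^K$ satisfies the boundary conditions exactly. Its derivatives of order $n$ in $(\theta,\alpha,\beta,s)$ are $O(\eta^{-n})$. Those of its residual in (13) are $O(\eta^{K-n})$.

**Step 2: a maximum principle.** Suppose $\|\tilde v-v^K\|_{C^2}\le\eta^4$. Put $f=F'(\tilde v)$ and
$$Lz=\eta z''+(fz)'+sz.$$
We construct a function $Z$ with
$$c\le Z\le C,\qquad LZ\le-c, \tag{14}$$
where $c,C>0$ do not depend on $\varepsilon$.

Let $Z_0=e^{\Lambda(\theta-\sigma)^2}$. By (3), for large $\Lambda$,
$$(f_0Z_0)'+sZ_0=\big(f_0'+s+2\Lambda(\theta-\sigma)f_0\big)Z_0\le-2c.$$

To account for the layers, let $\ell=F'(v^K)-F'(v^{\rm out})$. Then $f-\ell=f_0+O(\eta)$ in $C^1$. For small $\varepsilon$,
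$$|\ell|\le Cd\exp\big(-c\operatorname{dist}(\theta,\{\alpha,\beta\})/\eta\big),$$
with constants independent of $d$ and $K$.

Near each endpoint let $Z_1$ solve $\eta Z_1'+fZ_1=-\ell Z_0$ and vanish at that endpoint. Since $f\ge c$ near $\alpha$ and $f\le-c$ near $\beta$, $Z_1$ satisfies a bound of the same form as $\ell$. Put $Z=Z_0+\chi Z_1$. Then
$$\eta Z'+fZ=\eta Z_0'+(f-\chi\ell)Z_0+\eta\chi'Z_1.$$
The terms $(1-\chi)\ell$ and $\chi'Z_1$ are exponentially small in $C^1$. Thus $LZ=(f_0Z_0)'+sZ_0+O(d)+O(\eta)$, and (14) holds for small $d$.

Let $z$ vanish at both endpoints. At a positive maximum $\lambda$ of $z/Z$ we have $Lz\le\lambda LZ\le-c\lambda$. Applying this to $\pm z$ gives $\|z\|_\infty\le C\|Lz\|_\infty$. In particular the Dirichlet problem for $L$ is uniquely solvable. Since $f=O(1)$ and $f'=O(1/\eta)$, the equation and interpolation give
$$\|z\|_{C^2}\le C\eta^{-2}\|Lz\|_\infty. \tag{15}$$

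**Step 3: the exact solution.** Take $K\ge8$ and write $v=v^K+z$. On the ball $\|z\|_{C^2}\le\eta^4$, the nonlinear remainder
$$\big(F(v^K+z)-F(v^K)-F'(v^K)z\big)'$$
has Lipschitz constant $O(\eta^3)$ as a map into $C^0$. By (15) and the contraction principle, (13) has a unique solution in this ball, and $\|z\|_{C^2}=O(\eta^{K-2})$. By uniqueness, any two choices of $K\ge8$ give the same $v$ for small $\varepsilon$.

Rescale $[\alpha,\beta]$ to a fixed interval. The implicit function theorem makes $v$ smooth in $(\alpha,\beta,s)$. Differentiate the equation for $z$ $n$ times in these parameters. With $L$ linearized at $v$, each term of $L\partial^nz$ contains a derivative of the residual, or a parameter derivative of $z,z',z''$ of order below $n$. The coefficients are bounded by powers of $1/\eta$ whose exponents do not depend on $K$. By (15) and induction, for large $K$,
$$\|\partial^nz\|_{C^2}=O(\eta^{K-N_n}),\qquad N_n\text{ independent of }K.$$

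The value of $\eta(v^K)'+F(v^K)$ at $\alpha$ is a polynomial in $\eta$ with smooth coefficients and constant term $W(\alpha)$. At $\beta$ the constant term is $W(\beta)$. Since $K$ is arbitrary, (11) follows.

**Step 4: the exponentially small derivatives.** Let $L$ be linearized at $v$, and let
$$L\psi=0,\qquad \psi(\alpha)=0,\qquad \eta\psi'(\alpha)=1.$$
The function $z=\partial_\beta v$, taken at fixed $\theta$, solves $Lz=0$ with $z(\alpha)=0$ and $z(\beta)=V'(\beta)-v'(\beta)$. Here $\eta v'(\beta)\to W(\beta)-F(V(\beta)+d)>0$. Therefore
$$|A_\beta|=|\eta z'(\alpha)|=\frac{|z(\beta)|}{|\psi(\beta)|}\asymp\frac1{\eta|\psi(\beta)|}.$$
It suffices to show, with $I_r=I_r(\beta,s)$, that
$$c\,\eta\,e^{I_r/\eta}\le\psi(\beta)\le C\eta^{-1/2}e^{I_r/\eta}. \tag{16}$$
In both directions we use $\int_\alpha^\beta|f-f_0|=O(\eta)$.

For the upper bound let $\mathcal E=(\eta\psi'+f\psi)^2+s\eta\psi^2$. Then $\mathcal E(\alpha)=1$ and
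$$\mathcal E'=-2sf\psi^2\le2\eta^{-1}\max(-f,0)\,\mathcal E.$$
Gronwall's inequality gives the bound.

For the lower bound write $\psi=Zh$, $\Phi=\eta^{-1}\int_\alpha^\theta f$ and $Q=\eta e^\Phi Z^2h'$. Then
$$Q'=e^\Phi Z(-LZ)h,\qquad Q(\alpha)=Z(\alpha),\qquad h(\alpha)=0.$$
By (14), $h$ and $Q$ are positive and increasing on $(\alpha,\beta]$. Also, $\Phi$ varies by $O(1)$ on intervals of length $\eta$. We integrate three times:

- Integrating $h'$ over $[\alpha,\alpha+\eta]$ gives $h\ge c$ from there on.
- Integrating $Q'$ over $[\sigma-\eta,\sigma]$ gives $Q\ge c\eta e^{\Phi(\sigma)}$ on $[\sigma,\beta]$.
- Integrating $h'$ over $[\beta-\eta,\beta]$ gives $h(\beta)\ge c\eta e^{\Phi(\sigma)-\Phi(\beta)}$.

Since $\Phi(\sigma)-\Phi(\beta)=I_r/\eta+O(1)$, this proves (16).

The reflection $\theta\mapsto-\theta$, $f(\theta)\mapsto-f(-\theta)$ preserves the form of $L$ and (14). It exchanges the two endpoints and the two integrals. The same argument therefore gives the estimate for $B_\alpha$. $\square$

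## 4. Reduction to a scalar recurrence

**Lemma 6 (the slip).** Let $D(t^\circ,s_0)=0$. For $(\beta,w,s)$ near $(t^\circ,W(t^\circ),s_0)$ and small $\varepsilon$, the orbit from the point of $\Sigma_{\rm out}$ with coordinates $(\beta,w)$ reaches $\mathbb S\Sigma_{\rm in}$ transversally. Write $\bar t$ for its phase there and $-\bar w$ for its $w$-coordinate. Then
$$T(\beta,w):=(\bar t,\bar w)\to(\beta,w-2\mu_d)\quad\text{in }C^\infty.$$

*Proof.* Put $u=\varepsilon v$. In the original time,
$$\dot w=-u+\varepsilon\xi\cos\theta,\qquad \dot u=w-F(u/\varepsilon),\qquad \dot\theta=\varepsilon\xi.$$
For $u>0$, the limiting orbit is a half-circle about $(w,u)=(\mu_d,0)$, running from $w$ to $2\mu_d-w$. Fix $v_1$ large and $u_0>0$ small. Split the passage where $v=v_1$ and where $u=u_0$.

On the pieces with $u\le u_0$ we have $|w-F(v)|\ge c$. On the way out, this holds because $F$ decreases beyond $V(t^\circ)$. On the way back, $w$ is close to
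$$2\mu_d-W(t^\circ)=F(-V(t^\circ-\pi))<\mu_d,$$
while $v\ge d-V(\theta-\pi)$.

On the two pieces with $v\le v_1$, use $v$ as the independent variable. Then $dw/dv$ and $d\theta/dv$ equal $\eta$ times smooth functions. So these transition maps tend to the identity in $C^\infty$.

On the two pieces with $\varepsilon v_1\le u\le u_0$, use $u$:
$$\frac{dw}{du}=\frac{-u+\varepsilon\xi\cos\theta}{w-F(u/\varepsilon)},\qquad \frac{d\theta}{du}=\frac{\varepsilon\xi}{w-F(u/\varepsilon)}.$$
The right sides and all their derivatives in $(w,\theta,s)$ are uniformly bounded. For each $u>0$ they converge, uniformly in $(w,\theta,s)$, to those of the limiting equation. Gronwall's inequality and dominated convergence give $C^\infty$ convergence of these transition maps.

On the piece with $u\ge u_0$, the vector field itself converges in $C^\infty$ by (H). Composing the five maps proves the lemma. $\square$

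Let $U$ be a union of small disjoint closed intervals, one around each zero of $D(\cdot,s_0)$, and shrink $J$.

**Proposition 7.** For small $\varepsilon$ there are embeddings $\Psi:U^2\to\mathbb R^2$, smooth in $s\in J$, and a smooth function $G$ on $U^3\times J$ such that
$$R\Psi(t_0,t_1)=\Psi(t_1',t_2)\iff t_1'=t_1\ \text{ and }\ G(t_0,t_1,t_2,s)=0. \tag{17}$$
Moreover $G\to D(t_1,s)$ in $C^\infty$. With $G_i=\partial G/\partial t_i$,
$$\eta\log|G_0|\to-I_a(t_0,s),\qquad \eta\log|G_2|\to-I_r(t_2,s)\qquad\text{uniformly}. \tag{18}$$

*Proof.* Write $T=(T^1,T^2)$. By (11) and Lemma 6, the equation $T^1(\beta,B(t_0-\pi,\beta))=t_1$ has a unique solution $\beta=\beta(t_0,t_1)$ near $t_1$, and $\beta\to t_1$ in $C^\infty$. Define
$$\mathcal A(t_0,t_1)=A(t_0-\pi,\beta),\qquad \mathcal B(t_0,t_1)=T^2\big(\beta,B(t_0-\pi,\beta)\big),$$
$$G=\mathcal B(t_0,t_1)-\mathcal A(t_1,t_2).$$
Then $G\to W(t_1)-2\mu_d-W(t_1-\pi)=D(t_1,s)$, and $G_2=-(1+o(1))A_\beta$.

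Differentiating $T(\beta,B)=(t_1,\mathcal B)$ in $t_0$ gives
$$DT\cdot(\beta_{t_0},\,B_\alpha+B_\beta\beta_{t_0})=(0,G_0).$$
Since $DT\to\mathrm{Id}$ and $B_\beta$ is bounded, $B_\alpha=(1+o(1))G_0$. So (18) follows from (12).

Let $\Psi(t_0,t_1)$ be the value at $\theta=0$ of the orbit through the point $(\theta,w)=(t_0-\pi,\mathcal A(t_0,t_1))$ of $\Sigma_{\rm in}$. By symmetry, $R\Psi(t_0,t_1)$ is the value at $\theta=0$ of the orbit through $(t_1-\pi,\mathcal B(t_0,t_1))\in\Sigma_{\rm in}$.

At all these points of $\Sigma_{\rm in}$, $|w-W(\theta)|$ is as small as we wish if $U$, $J$ and $\varepsilon$ are small. By Tikhonov's theorem, each such orbit crosses $\Sigma_{\rm in}$ transversally, enters $|v-V|<d/2$ monotonically, and stays there until $\theta=0$. Its value at $\theta=0$ thus determines the starting point as its last crossing of $\Sigma_{\rm in}$. This proves (17).

Finally, $A_\beta\ne0$ on the interval $\hat U$, and $\partial\beta/\partial t_1\ne0$. So $(t_0,\mathcal A)$ determines $\beta$, and hence $t_1$, smoothly. Therefore $\Psi$ is an embedding. $\square$

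## 5. Proof of Theorem B

We use the following criterion. Suppose that for all $t_0,t_2\in U$ the function $G(t_0,\cdot,t_2,s)$ has exactly two zeros $\zeta_1(t_0,t_2)$ and $\zeta_2(t_0,t_2)$. Suppose the ranges of $\zeta_1$ and $\zeta_2$ lie in disjoint closed intervals $U_1,U_2\subset U$, and that at the zeros
$$|G_0|+|G_2|\le\tfrac14|G_1|. \tag{19}$$
Then the maximal invariant set of $R$ in $\Psi(U^2)$ is a horseshoe.

To see this, fix a sequence $(i_n)\in\{1,2\}^{\mathbb Z}$. The map $(t_n)\mapsto(\zeta_{i_n}(t_{n-1},t_{n+1}))$ is a $\frac14$-contraction of $\prod_nU_{i_n}$ in the supremum norm. By (17), its fixed point is the unique orbit with that itinerary. If two itineraries agree for $|n|\le N$, their pairs $(t_0,t_1)$ differ by $O(4^{-N})$. So the coding is a continuous bijection from a compact space, hence a conjugacy.

Tangent vectors evolve by $G_0\tau_0+G_1\tau_1+G_2\tau_2=0$. By (19), $|\tau_1|\ge|\tau_0|$ implies $|\tau_2|\ge4|\tau_1|$, and $|\tau_1|\ge|\tau_2|$ implies $|\tau_0|\ge4|\tau_1|$. These are strictly invariant expanding cones for $R$ and $R^{-1}$, so the set is uniformly hyperbolic.

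**Part 1.** For $s_0\in(s_{pd},s_t)$, the function $D(\cdot,s_0)$ has two simple zeros. Since $G\to D(t_1,s)$ in $C^1$, the criterion holds for all $s$ near $s_0$ and all small $\varepsilon$. Cover $\mathcal K$ by finitely many such neighbourhoods.

**Part 2.** Take $s_0=s_t$, so that $U$ is one interval around $t_*$. By Theorem A we can choose $U$ and then $J$ so that, for small $\varepsilon$, we have $G_{11}\le-c$ and $G_s\le-c$, and $G<0$ when $t_1\in\partial U$.

The system $D=D_t=0$ has nonzero Jacobian $-D_sD_{tt}$ at $(t_*,s_t)$. So there are $(t_\varepsilon,s_\varepsilon)\to(t_*,s_t)$ with
$$G=G_1=0\quad\text{at }P_\varepsilon=(t_\varepsilon,t_\varepsilon,t_\varepsilon,s_\varepsilon). \tag{20}$$
Put $\xi_\varepsilon=1/s_\varepsilon$. By (18), $|G_0|+|G_2|\le\lambda_0:=e^{-c'/\varepsilon^2}$ for some $c'>0$.

Let $s\in J$ with $s\le s_\varepsilon-C\lambda_0$, where $C$ is large. Then $G(t_0,t_\varepsilon,t_2,s)\ge\lambda_0$ for all $t_0,t_2\in U$. By concavity in $t_1$, there is exactly one zero on each side of $t_\varepsilon$. At these zeros $|G_1|\ge\sqrt{2c\lambda_0}$, so (19) holds. Together with part 1 this gives the stated range of $\xi$.

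The fixed points in $\Psi(U^2)$ correspond to the zeros of $G(t,t,t,s)$. This function tends to $D(t,s)$ in $C^2$. Near $(t_*,s_t)$ its zero set is therefore a graph $s=s(t)$ with a single critical point, which is a nondegenerate maximum. $\square$

## 6. Proof of Theorem C

We use two published theorems.

**Berger's theorem** [Be, main theorem]. There is $b_0>0$ with the following property. If $\mathsf B:\mathbb R^3\to\mathbb R^2$ has $C^2$ norm less than $b_0$, then for a positive-measure set of $a\ge-2$ the map
$$(x,y)\mapsto(x^2+a,0)+\mathsf B(x,y,a)$$
has an ergodic, hyperbolic, physical SRB probability measure.

**The Newhouse–Robinson theorem** [N, Ro]. Suppose a smooth one-parameter family of surface diffeomorphisms generically unfolds a quadratic homoclinic tangency of a saddle whose Jacobian has modulus less than one. Then arbitrarily near the tangency there is a parameter interval with a residual subset on which the map has infinitely many sinks.

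**Rescaling.** At the point $P_\varepsilon$ of (20), put $\lambda=G_2$, $\kappa=G_{11}/2$ and $\gamma=G_s$. Both $\kappa$ and $\gamma$ have negative limits. By (18) and $I_a>I_r$, we have $0\ne\lambda\to0$ and $G_0(P_\varepsilon)/\lambda\to0$. Substitute
$$t_i=t_\varepsilon-\frac\lambda\kappa X_i,\qquad s=s_\varepsilon+\omega_\varepsilon a,\qquad \omega_\varepsilon=\frac{\lambda^2}{\kappa\gamma}.$$
The stated size of $\omega_\varepsilon$ follows from (18).

All derivatives of $G$ are bounded as $\varepsilon\to0$, and $G_{ij}\to0$ for $(i,j)\ne(1,1)$. By (20) and Taylor's formula,
$$\kappa\lambda^{-2}G\longrightarrow-X_2+X_1^2+a$$
in $C^\infty$ on compact sets. Solve $G=0$ for $X_2$ and use (17). In the coordinates $(X,Y)=(X_0,X_1)$,
$$R(X,Y)=\big(Y,\ Y^2+a+k_\varepsilon(X,Y,a)\big), \tag{21}$$
where $k_\varepsilon\to0$ in $C^\infty$ on compact sets.

**Part 1.** The limiting family has a nondegenerate saddle-node at $a=1/4$ and a nondegenerate period doubling at $a=-3/4$. Its other eigenvalue is zero. Both bifurcations, and the branch of sinks between them, persist under (21).

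**Part 2.** Fix a small $b_1>0$ and use the coordinates $(x,y)=(Y,b_1X)$. Then (21) has Berger's form, with
$$\mathsf B=\big(k_\varepsilon(y/b_1,x,a),\ b_1x\big).$$
Multiply $\mathsf B$ by a fixed cutoff that equals one on $[-3,3]^3$ and is supported in $[-4,4]^3$. The $C^2$ norm of the product is below $b_0$ if first $b_1$ and then $\varepsilon$ are small. Berger's theorem gives SRB measures for a positive-measure set of $a\ge-2$.

Orbits of the modified map escape to infinity if $|x|>5/2$ or $a>1$, and its image lies in $|y|<1$. So these measures are supported in the interior of the region where the map equals $R$. They are thus ergodic hyperbolic SRB measures of the diffeomorphism $R$, and such measures have basins of positive area [PS].

Their supports lie in $\Psi(U^2)$. By Lemma 6, every orbit there makes one slip per half-period, with peak speed tending to $W(t_*)-\mu_d>0$.

**Part 3.** This is the standard argument of [PT, Chapter 6]. For $a$ near $-2$, the limiting map has the saddle $(x_a,x_a)$, where $x_a=(1+\sqrt{1-4a})/2$. Its eigenvalues are $0$ and $2x_a$.

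The line $Y=-x_a$ is a regular preimage of the local stable manifold $Y=x_a$. The arc of $Y=X^2+a$ near $X=0$ is a regular iterate of an arc of the local unstable manifold. These two curves are quadratically tangent at $a=-2$, where
$$\frac d{da}(a+x_a)=\frac23\ne0.$$
Local invariant manifolds of a hyperbolic fixed point depend continuously, in each $C^n$ topology, on the family, whether or not the maps are invertible. So for small $\varepsilon$ the family (21) generically unfolds a quadratic homoclinic tangency of a dissipative saddle. The Newhouse–Robinson theorem applies.

If $I_a<I_r$, exchange $t_0$ and $t_2$ throughout. This replaces $R$ by $R^{-1}$. $\square$

## 7. Proof of Corollary D

Theorem A gives $\xi_t>\delta$ and $t_*<\pi/2$. Hence $I_r<\frac\pi2\sup(-F')$.

Let $h=\min(\mu_s,2\mu_d)$. Since $W(t_*-\pi)=W(t_*)-2\mu_d<\mu_s-2\mu_d$, the increasing part of $W$ on $[t_*-\pi,\sigma]$ covers $[\mu_s-h,\mu_s]$. On that range $V\ge0$, so $0\le q\le1$. Let $v_0\in[0,\delta)$ satisfy $F(v_0)=\mu_s-h$. By the Cauchy–Schwarz inequality,
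$$I_a\ge\int f_0\,q\,d\theta=\int_{v_0}^\delta F'(v)^2\,dv\ge\frac{h^2}\delta,$$
where the first integral is taken over that range. Thus (5) implies $I_a>I_r$.

The example of [K] is $F=0.4\,\phi$, with
$$\phi(v)=\frac v{\sqrt{1+v^2}}\Big(1+\frac{c_1}{1+c_2v^2}\Big),\qquad \phi(0.6)=2.75,\quad \phi'(0.6)=0.$$
Put $u=2.75\sqrt{1.36}/0.6-1$. The two conditions become
$$\frac{c_1}{1+0.36c_2}=u,\qquad \frac{0.36c_2}{1+0.36c_2}=\frac{1+u}{2.72\,u},$$
which give $7.9<c_1<8$ and $2.2<c_2<2.4$.

The numerator of $\phi'$ is a quadratic in $v^2$, with constant term $1+c_1>0$ and leading coefficient $c_2(c_2-2c_1)<0$. It has exactly one positive root, which is simple. So (H) holds.

With $k=1/(1+v^2)$ and $z=1/(1+c_2v^2)$,
$$-\phi'=c_1\sqrt k\,z(2-k-2z)-k^{3/2}\le\frac{c_1}8\sqrt k\,(2-k)^2<1.62,$$
since $\sqrt k\,(2-k)^2$ is largest on $[0,1]$ at $k=2/5$. Therefore
$$\tfrac\pi2\,\delta\sup(-F')\le\tfrac\pi2(0.6)(0.4)(1.62)<0.62<0.64=\min(\mu_s,2\mu_d)^2.$$
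Finally $0.4>\mu_*$, so (5) holds. $\square$
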